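\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,esint,mathrsfs,enumerate}
\usepackage[english]{babel}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\BB}{\mathscr{B}_\kappa^\varrho}

\title{A short proof of free boundary regularity\\ in the biharmonic obstacle problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of Aleksanyan's theorem on the biharmonic obstacle problem with zero obstacle. If a solution $u$ is $\varepsilon$-close to being one-dimensional and $\{u>0\}$ is a non-tangentially accessible (NTA) domain, then near the origin the free boundary is a graph with $C^{1,\alpha}$-norm at most $C\varepsilon$.

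The proof rests on the observation that $x\Delta u-2\nabla u$ and $\Delta u$ are harmonic in $\{u>0\}$, that both vanish on the free boundary, and that their quotient equals $x$ there. The boundary Harnack principle then reduces the improvement of flatness to a Taylor expansion of harmonic functions in a half-ball.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $\Omega\subset\R^n$, $n\geq2$, be a bounded domain. A nonnegative function $u\in W^{2,2}(\Omega)$ is a solution to the biharmonic obstacle problem with zero obstacle if it minimises
\[
J[v]=\int_\Omega(\Delta v)^2\,dx
\]
among all $v\geq0$ with $v-u\in W^{2,2}_0(\Omega)$. We write $\Omega_u:=\{u>0\}$ for the non-coincidence set and $\Gamma_u:=\partial\Omega_u\cap\Omega$ for the free boundary.

The interior $W^{3,2}$- and $C^{1,1}$-regularity of solutions goes back to Frehse \cite{Fr71,Fr73}. Caffarelli and Friedman \cite{CF} approached the problem through potential theory and studied the free boundary in the plane. In general dimension, Aleksanyan \cite[Theorem 3.13]{Al} proved that $\Gamma_u$ is a $C^{1,\alpha}$-graph near the origin when $u$ is almost one-dimensional and $\Omega_u$ is an NTA domain. More background can be found in the survey \cite{DH}.

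The proof in \cite{Al}, which is the only one we know of, adapts a linearisation method of Andersson \cite{An}. The normalised tangential derivatives of $u$ are shown to converge strongly in $W^{2,2}_{loc}$ to biharmonic functions in a half-ball. These are reflected and expanded in power series, and the resulting decay is iterated in a sequence of normalised coordinate systems.

In this article we prove the same theorem, for every $\alpha<1$ and with the same linear bound on the graph, by reducing it to harmonic functions. Put
\begin{equation}\label{def}
w:=\Delta u,\qquad h:=xw-2\nabla u,\qquad \Phi:=\frac hw=x-\frac{2\nabla u}{\Delta u}.
\end{equation}
Since $\Delta h=x\Delta w$, both $w$ and $h$ are harmonic in $\Omega_u$. For the model solution $\frac16(x_n)_+^3$ we get $\Phi(x)=(x',0)$, the projection onto the free boundary. We shall see that $\Phi(x)=x$ on $\Gamma_u$ for the nearby solutions as well. Thus a bound $|\Phi\cdot\nu|\leq\delta$ confines the free boundary to the slab $\{|x\cdot\nu|\leq\delta\}$, and we take this bound as our notion of flatness. It concerns a quotient of two harmonic functions vanishing on $\Gamma_u$, which is what the boundary Harnack principle controls in an NTA domain.

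The boundary estimates of Jerison and Kenig \cite{JK} for harmonic functions are the only tool we use beyond textbook facts, and no result of \cite{Al} is assumed. We need no difference quotients, no strong convergence of third derivatives, no boundary theory for $\Delta^2$ and no normalised coordinates. The Sobolev norms in the hypothesis are used at a single scale and play no part in the iteration.

Several ingredients are borrowed. The fact that $v-\frac12xp$ is harmonic when $\Delta v=\nabla p$ and $\Delta p=0$ is classical; it underlies the Papkovich--Neuber representation of Stokes flows, see for instance \cite{DV}. The use of the boundary Harnack principle for free boundaries goes back to Athanasopoulos and Caffarelli \cite{AC}, where the quotients are formed from derivatives of the solution and describe the normal rather than the position of the free boundary. Our compactness argument for the improvement of flatness follows the pattern of De Silva \cite{DS}. Finally, the idea of locating the free boundary of the one-dimensional limit by means of Harnack chains is taken from \cite[Lemma 3.4]{Al}.

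In Section 2 we show that $w$ and $h$ vanish continuously on $\Gamma_u$, and we collect the Harnack inequalities we need. In Section 3 we prove that almost one-dimensional solutions are flat in the above sense, and that flatness improves at smaller scales. The main result, Theorem \ref{main}, follows by iteration. In Section 4 we recall how it implies the $C^{2,1}$-regularity of the solution.

\section{The obstacle problem with an NTA non-coincidence set}

This section contains the basic properties of the functions in \eqref{def}. We write $x=(x',x_n)$, and $\nabla'$ is the gradient in $x'$. The open ball with centre $z$ and radius $r$ is $B_r(z)$, and we set $B_r:=B_r(0)$, $B_r^+:=B_r\cap\{x_n>0\}$, $f_\pm:=\max(\pm f,0)$ and $d(x):=\dist(x,\partial\Omega_u)$.

\subsection{Harmonic functions associated with the solution}

Let $u$ be a solution. We define $u$ and $w=\Delta u$ at every point as limits of their averages over small balls. Nonnegative variations show that $w$ is subharmonic, hence upper semicontinuous and locally bounded above. So $u$ is locally the sum of a superharmonic function and a multiple of $|x|^2$, and it is lower semicontinuous. Therefore $\Omega_u$ is open, variations of either sign are allowed there, and $\Delta w=0$ in $\Omega_u$.

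\begin{definition}\label{nta}
Let $0<\varrho<1$ and $l:\R_+\to\mathbb N$. A bounded domain $D$ is NTA with parameters $\varrho$ and $l$ if the following conditions hold.
\begin{enumerate}
\item Corkscrew condition. For $z\in\partial D$ and $0<r<\varrho$, each of the sets $D$ and $\R^n\setminus D$ contains a ball of radius $\varrho r$ with centre in $B_r(z)$.
\item Harnack chain condition. If $x,y\in D$ are at distance more than $\sigma$ from $\partial D$ and $|x-y|<L\sigma$, then they are joined by a chain of at most $l(L)$ balls in $D$. Consecutive balls intersect, and a ball of radius $t$ in the chain is at distance between $\varrho t$ and $t/\varrho$ from $\partial D$.
\end{enumerate}
\end{definition}

We fix $\varrho$ and $l$, and \emph{from now on we consider only solutions for which $\Omega_u$ is NTA with these parameters}. This property is preserved by rigid motions, by multiplication with positive constants, and by the rescalings $u(z+rx)$, $0<r\leq1$. Unless stated otherwise, $c$ and $C$ are positive constants depending only on $n,\varrho,l$.

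For a ball $B\subset\subset\Omega$, let $\HH(B)$ be the space of continuous functions on $\overline B$ that are harmonic in $\Omega_u\cap B$ and vanish outside $\Omega_u$. If $f\in\HH(B)$, then $f_\pm$ and $|f|$ are subharmonic in $B$, because they satisfy the sub-mean value inequality on small balls around every point.

\begin{lemma}\label{harm}
We have $u\in C^1(\Omega)$, and $w,h_1,\dots,h_n\in\HH(B)$ for every ball $B\subset\subset\Omega$.
\end{lemma}

\begin{proof}
Clearly $w=0$ in $\Omega\setminus\overline{\Omega_u}$. Let $z\in\Gamma_u$ and $M(r):=\sup_{B_r(z)}w$, so that $M(r)\to w(z)$ as $r\to0$. For small $r$ the exterior corkscrew ball gives $M(r)\geq0$ and
\[
w(z)\leq\fint_{B_r(z)}w\leq\bigl(1-(\varrho/2)^n\bigr)M(r).
\]
Hence $w(z)=0$. Now let $x\in\Omega_u$ be close to $z$, let $d=d(x)$, and let $y\in\Gamma_u$ be a point nearest to $x$. Then $B_d(x)\subset B_{2d}(y)\subset B_{4|x-z|}(z)$ and $w$ is harmonic in $B_d(x)$, so
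\[
0=w(y)\leq\fint_{B_{2d}(y)}w\leq2^{-n}w(x)+M(4|x-z|).
\]
Thus $w$ is also lower semicontinuous at $z$. It follows that $w$ is continuous in $\Omega$ and that $u\in C^1(\Omega)$. Since $u\geq0$, the gradient $\nabla u$ vanishes outside $\Omega_u$, and so does $h$. Finally, $\Delta h=x\Delta w+2\nabla w-2\nabla w=0$ in $\Omega_u$.
\end{proof}

\subsection{Harnack inequalities}

Positive biharmonic functions satisfy a Harnack inequality for averages.

\begin{lemma}\label{chain}
Let $0\in\Gamma_u$ and $\sigma>0$. There are $s\in(0,\sigma)$ and $C_\sigma$, depending only on $\sigma,n,\varrho,l$, such that
\[
\int_{B_s(y)}u\leq C_\sigma\int_{B_s(x)}u
\qquad\text{whenever }x,y\in\Omega_u\cap B_2\text{ and }d(x),d(y)>\sigma.
\]
\end{lemma}

\begin{proof}
Suppose that $B_{2s}(p)\subset\Omega_u$. The mean value formula for biharmonic functions,
$\fint_{B_t(p)}u=u(p)+\frac{t^2}{2(n+2)}\Delta u(p)$, gives
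\[
\fint_{B_{2s}(p)}u=4\fint_{B_s(p)}u-3u(p)\leq4\fint_{B_s(p)}u .
\]
Hence $\int_{B_s(q)}u\leq2^{n+2}\int_{B_s(p)}u$ if $|q-p|\leq s$.

Join $x$ to $y$ by a Harnack chain of at most $l(4/\sigma)$ balls. On each ball the function $d$ is comparable to the radius, and $\sigma<d(x)<2$. So all radii are bounded above and below in terms of $\sigma,\varrho,l$. The polygon from $x$ to $y$ through the centres therefore has bounded length, and it stays at a distance at least $2s$ from $\partial\Omega_u$ for a suitable $s$. We follow it in steps of length at most $s$.
\end{proof}

Next we state the Carleson estimate, combined with H\"older decay at the boundary, and the boundary Harnack principle. They hold in every NTA domain by \cite[Section 4]{JK}. See also \cite{Ai} for the local formulation and \cite{DSS} for a short proof.

\begin{theorem}[Jerison--Kenig]\label{jk}
There are $K\geq2$ and $\beta,R_0\in(0,1)$, depending only on $n,\varrho,l$, with the following property. Let $z\in\Gamma_u$, $0<R\leq R_0$ and $r=R/K$, and let $f,g\in\HH(B_R(z))$ be nonnegative. Then for all $x,y\in\Omega_u\cap B_r(z)$,
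\begin{align}
g(x)&\leq K\,(d(x)/r)^\beta\,g(y)\qquad\text{if }d(y)\geq r/4,\label{carleson}\\
f(x)g(y)&\leq K\,f(y)g(x).\label{bhp}
\end{align}
\end{theorem}

We will apply \eqref{bhp} to functions that may change sign, through the following standard consequence. Part (a) is a form of the almost positivity property in \cite{DSS}.

\begin{corollary}\label{sign}
Let $z,R,r$ be as above, $f\in\HH(B_R(z))$ and $y\in\Omega_u\cap B_r(z)$. With suprema taken over $B_R(z)$, the following holds.
\begin{enumerate}[(a)]
\item If $f(y)\geq K\sup f_-$, then $f\geq0$ in $B_r(z)$.
\item If $0\leq g\in\HH(B_R(z))$ and $g(y)>0$, then $|f|\leq\dfrac{2K\sup|f|}{g(y)}\,g$ in $B_r(z)$.
\end{enumerate}
\end{corollary}

\begin{proof}
In (a) we may assume that $\sup f_->0$. By the exterior corkscrew condition, $\Omega_u\cap B_R(z)$ is regular for the Dirichlet problem. Let $f^*\in\HH(B_R(z))$ be the solution with boundary values $f_-$. Then $f_-\leq f^*\leq\sup f_-$, so $g:=f+f^*$ is nonnegative, $g(y)>0$ and $Kf^*(y)\leq g(y)$. By \eqref{bhp}, $f^*\leq g$ in $B_r(z)$, that is, $f\geq0$.

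For (b), apply (a) to $\Lambda g\pm f$ with $\Lambda=2K\sup|f|/g(y)$.
\end{proof}

\section{Regularity of the free boundary}

We now study the free boundary through the map $\Phi=h/w$, which is defined wherever $w>0$. It does not change when $u$ is multiplied by a positive constant, and it commutes with rigid motions. The map associated with $u(z+rx)$ is $(\Phi(z+rx)-z)/r$.

\subsection{Boundary values of the quotient $\Phi$}

\begin{lemma}\label{trace}
Let $0\in\Gamma_u$, $R\leq R_0$ and $B_R\subset\subset\Omega$. If $w>0$ in $\Omega_u\cap B_R$, then
\begin{equation}\label{id}
|\Phi(x)-x|\leq Cd(x)\qquad\text{in }\Omega_u\cap B_{R/(5K)}.
\end{equation}
\end{lemma}

\begin{proof}
Let $d=d(x)$ and let $z\in\Gamma_u$ be a point nearest to $x$. Since $B_{4Kd}(z)\subset B_R$, estimate \eqref{carleson} gives $0\leq\Delta u\leq Kw(x)$ in $B_{4d}(z)$. As $u\geq0$ and $u(z)=0$, the Harnack inequality for Poisson's equation yields $u\leq Cd^2w(x)$ in $B_{2d}(z)$. The interior gradient estimate in $B_d(x)$ now gives $|\nabla u(x)|\leq Cd\,w(x)$, which is \eqref{id}.
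\end{proof}

The lemma can be centred at any free boundary point. So if $w>0$ in $\Omega_u\cap B$ for a ball $B\subset\Omega$, then $\Phi$ extends continuously to $\overline{\Omega_u}\cap B$, and
\begin{equation}\label{onGamma}
\Phi(x)=x\qquad\text{on }\Gamma_u\cap B.
\end{equation}
A bound on $\Phi_n$ therefore places the free boundary in a slab. In that case $\Omega_u$ occupies exactly one side of the slab.

\begin{lemma}\label{side}
Let $0\in\Gamma_u$, $R\leq1$ and $B_R\subset\Omega$. Suppose that $|x_n|\leq\delta$ on $\Gamma_u\cap B_R$, where $\delta<\varrho^2R/2$. Then one of the caps $B_R\cap\{\pm x_n>\delta\}$ lies in $\Omega_u$, and the other in its complement.
\end{lemma}

\begin{proof}
Each cap is connected and does not meet $\Gamma_u$. Both $B_R\cap\Omega_u$ and $B_R\setminus\Omega_u$ contain a ball of radius $\varrho^2R/2$, and such a ball must meet a cap.
\end{proof}

\subsection{Flatness of solutions in the class $\BB(\varepsilon)$}

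Fix $\kappa>0$, and let $\omega_n:=(|B_1|/2)^{1/2}$.

\begin{definition}\label{class}
Let $u$ be a solution in $\Omega\supset\supset B_2$ such that $0\in\Gamma_u$ and $\Omega_u$ is NTA with parameters $\varrho,l$. We write $u\in\BB(\varepsilon)$ if $u\in W^{3,2}(B_2)$ and
\[
\|\nabla'u\|_{W^{2,2}(B_2)}\leq\varepsilon,\qquad
\|D^3u\|_{L^2(B_1)}=\omega_n,\qquad
\|D^3u\|_{L^2(B_2)}<\kappa.
\]
\end{definition}

In \cite[Definition 3.3]{Al} it is also required that $u$ vanish in $B_2\cap\{x_n<-t\}$ for some $t\in(0,2)$. We will not need this assumption.

\begin{proposition}\label{start}
There are $\varepsilon_1,r_1\in(0,1)$ and $C$, depending only on $n,\kappa,\varrho,l$, such that every $u\in\BB(\varepsilon)$ with $\varepsilon\leq\varepsilon_1$ satisfies
\begin{equation}\label{flat}
w>0\quad\text{and}\quad|\Phi_n|\leq C\varepsilon\qquad\text{in }\Omega_u\cap B_{r_1}.
\end{equation}
\end{proposition}

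\begin{proof}
Otherwise there are $u^j\in\BB(\varepsilon_j)$, with $\varepsilon_j\to0$, for which \eqref{flat} fails with $r_1=1/j$ and $C=j$. It is therefore enough to prove \eqref{flat} along a subsequence, with constants independent of $j$. In this proof the constants may depend on the sequence.

\medskip
\textit{Step 1: the one-dimensional limit.}
Each $u^j$ vanishes on a ball of radius $\varrho^2/2$ inside $B_1$. By the Poincar\'e inequality the sequence is bounded in $W^{3,2}(B_2)$, so a subsequence converges in $W^{2,2}(B_2)$ to a function $u^0=u^0(x_n)\geq0$. The subharmonic functions $|w^j|$ are bounded in $L^2(B_2)$, hence locally uniformly bounded. Thus $u^j\to u^0$ in $C^1_{loc}(B_2)$. The limit $w^0=(u^0)''$ is a subharmonic function of one variable, so it is convex.

The limit is not zero. Indeed, the third derivatives of $u^j$ that involve $\nabla'$ are $O(\varepsilon_j)$ in $L^2$, so the Caccioppoli inequality for $|w^j|$ gives
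\[
\omega_n\leq\|\nabla w^j\|_{L^2(B_1)}+C\varepsilon_j\leq C\|w^j\|_{L^2(B_2)}+C\varepsilon_j .
\]
Fix $y\in B_2$ with $u^0(y)>0$. We claim that, for $t<\varrho$,
\begin{equation}\label{nondeg}
u^0=0\text{ in }B_{3t}(p)\subset B_1\quad\Longrightarrow\quad u^j=0\text{ in }B_t(p)\text{ for large }j.
\end{equation}
If $\Omega_{u^j}$ meets $B_t(p)$, then either it contains $B_t(p)$ or it has a boundary point there. In both cases $\Omega_{u^j}\cap B_{3t}(p)$ contains a ball $B_{\varrho t}(x^j)$. Lemma \ref{chain} gives $\int_{B_s(y)}u^j\leq C\int_{B_s(x^j)}u^j$, with $s<\varrho t$ and $C$ independent of $j$. The right side tends to zero and the left side has a positive limit. This proves \eqref{nondeg}.

Passing to the limit in the exterior corkscrew balls at the origin, we see that $u^0$ vanishes on intervals arbitrarily close to $0$. The convex function $w^0$ is therefore nonnegative, and its zero set is an interval of positive length that contains $0$ and on which $u^0=0$. Since $0\in\Gamma_{u^j}$, \eqref{nondeg} shows that $0$ is an endpoint of this interval. After a reflection in $x_n$, if necessary, we find $0<a<R_0/K$ such that
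\[
u^0=0\ \text{ on }[-2a,0],\qquad u^0>0\text{ and }w^0>0\ \text{ on }(0,2).
\]
In particular, every compact subset of $B_2^+$ lies in $\Omega_{u^j}$ for large $j$, and the harmonic functions $w^j$ converge uniformly on it.

\medskip
\textit{Step 2: the sign of $w^j$.}
The subharmonic functions $(w^j)_-$ tend to zero in $L^2(B_2)$, hence uniformly in $B_1$. At the point $R_0e_n/(2K)$ the values of $w^j$ have a positive limit. By Corollary \ref{sign}(a), $w^j\geq0$ in $B_{R_0/K}$ for large $j$. Since $w^j$ is harmonic and not identically zero in the connected set $\Omega_{u^j}$, it is strictly positive in $\Omega_{u^j}\cap B_{R_0/K}$.

\medskip
\textit{Step 3: the bound on $\Phi_n$.}
We take $j$ large and drop it from the notation. Let $\lambda:=\Phi_n(ae_n)$, which is bounded independently of $j$, and let $f:=h_n-\lambda w\in\HH(B_2)$. Then $f(ae_n)=0$ and
\[
\|\nabla'f\|_{L^2(B_2)}=\|(x_n-\lambda)\nabla'w-2\nabla'\partial_nu\|_{L^2(B_2)}\leq C\varepsilon.
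\]
Consider the cylinder $Q=\{|x'|<a,\ |x_n|<a\}\subset\subset B_1$. By \eqref{nondeg}, $f=0$ on its bottom face. In a fixed neighbourhood of the top face $\nabla'f$ is harmonic. So on the top face we have $|\nabla'f|\leq C\varepsilon$, and hence $|f|\leq C\varepsilon$.

Let $\eta(x')\geq0$ be a smooth function supported in $\{|x'|<a\}$, with $\eta=1$ for $|x'|\leq a/2$. Testing $\Delta|f|\geq0$ in $Q$ with $(a^2-x_n^2)\eta$, and integrating by parts once more in $x_n$, we obtain
\[
2\int_Q\eta|f|\leq2a\int_{\{x_n=\pm a\}}\eta|f|\,dx'-\int_Q(a^2-x_n^2)\,\nabla'|f|\cdot\nabla'\eta\leq C\varepsilon .
\]
Since $|f|$ is subharmonic, $|f|\leq C\varepsilon$ in $B_{a/4}$. Corollary \ref{sign}(b), with $R=a/4$, $g=w$ and $y=ae_n/(8K)$, gives
\[
|\Phi_n-\lambda|=|f|/w\leq C\varepsilon\qquad\text{in }\Omega_u\cap B_{a/(4K)}.
\]
As $\Phi(0)=0$ by \eqref{onGamma}, we get $|\lambda|\leq C\varepsilon$, and \eqref{flat} follows.
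\end{proof}

\subsection{Improvement of flatness}

From here until Section 4, \eqref{flat} is the only property of the class $\BB(\varepsilon)$ that we use.

\begin{proposition}\label{improve}
Let $0<\alpha<1$. There are $\theta,\delta_0\in(0,1)$ and $C_0$, depending only on $\alpha,n,\varrho,l$, with the following property. Suppose that $0\in\Gamma_u$, $B_1\subset\subset\Omega$, and
\[
w>0\quad\text{and}\quad|\Phi\cdot\nu|\leq\delta\qquad\text{in }\Omega_u\cap B_1,
\]
where $|\nu|=1$ and $0<\delta\leq\delta_0$. Then there is a unit vector $\tilde\nu$ such that
\[
|\tilde\nu-\nu|\leq C_0\delta\qquad\text{and}\qquad|\Phi\cdot\tilde\nu|\leq\theta^{1+\alpha}\delta\quad\text{in }\Omega_u\cap B_\theta.
\]
\end{proposition}

\begin{proof}
Let $u^j$ be solutions that satisfy the hypothesis with $\nu=e_n$ and $\delta=\delta_j\to0$. It suffices to prove the conclusion along a subsequence, with $\theta$ and $C_0$ independent of the sequence. The constants $c,C,C_1$ below depend only on $n,\varrho,l$.

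By \eqref{onGamma} and Lemma \ref{side} we may assume, after a reflection, that
\[
B_1\cap\{x_n>\delta_j\}\subset\Omega_{u^j}\cap B_1\subset\{x_n\geq-\delta_j\}.
\]
Put $r=R_0/(5K)$, multiply $u^j$ by a constant so that $w^j(re_n/2)=1$, and let $f^j:=h^j_n/\delta_j$. The hypothesis, \eqref{id} and \eqref{carleson} give
\[
|f^j|+|h^j|+w^j\leq Cw^j\leq C(x_n+\delta_j)_+^\beta\qquad\text{in }B_r.
\]
By this bound and interior estimates, a subsequence of $(w^j,h^j,f^j)$ converges locally uniformly in $B_r$. The limits $w^0,h^0,f^0$ are continuous, bounded by $C$, harmonic in $B_r^+$, and zero for $x_n\leq0$.

Their odd reflections are harmonic in $B_r$. Hence $w^0/x_n$, $h^0/x_n$ and $f^0/x_n$ extend from $B_r^+$ to smooth functions that are even in $x_n$ and bounded by $C$ in $C^2(B_{r/2})$. Since $w^0\geq0$ and $w^0(re_n/2)=1$, the Harnack inequality and Hopf's lemma give $w^0/x_n\geq c$ in $B_{r/2}^+$. Thus $h^0/w^0$ and $f^0/w^0$ also have even extensions that are bounded by $C$ in $C^2(B_{r/2})$. Moreover, $|h^0/w^0-x|\leq Cx_n$ in $B_r^+$ by \eqref{id}, so $h^0/w^0=(x',0)$ on $\{x_n=0\}$. By Taylor's formula,
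\[
\frac{h^0}{w^0}=(x',0)+O(|x|^2),\qquad\frac{f^0}{w^0}=a+b\cdot x+O(|x|^2),
\]
where $a\in\R$, $b\cdot e_n=0$ and $|b|\leq C_0=C_0(n,\varrho,l)$. Consequently
\[
|f^0-aw^0-b\cdot h^0|\leq C|x|^2w^0\leq C|x|^3\qquad\text{in }B_{r/2}.
\]

Let $0<\theta<r/(2K)$. For large $j$ we have
\[
\sup_{B_{K\theta}}|f^j-aw^j-b\cdot h^j|\leq C\theta^3\qquad\text{and}\qquad w^j(\theta e_n/2)\geq c\theta .
\]
Corollary \ref{sign}(b) allows us to divide by $w^j$, and we obtain
\[
\bigl|\delta_j^{-1}\,\Phi^j\cdot(e_n-\delta_jb)-a\bigr|\leq C_1\theta^2\qquad\text{in }\Omega_{u^j}\cap B_\theta .
\]
Since $\Phi^j(0)=0$, this forces $|a|\leq C_1\theta^2$. Hence $|\Phi^j\cdot(e_n-\delta_jb)|\leq2C_1\theta^2\delta_j$ in $\Omega_{u^j}\cap B_\theta$. Fix $\theta$ so that $2C_1\theta^2\leq\theta^{1+\alpha}$. As $|e_n-\delta_jb|\geq1$, the vector $\tilde\nu=(e_n-\delta_jb)/|e_n-\delta_jb|$ has the required properties.
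\end{proof}

\subsection{$C^{1,\alpha}$-regularity of the free boundary}

It remains to iterate Proposition \ref{improve} at each free boundary point. As in \cite{Al}, the parameters $\kappa,\varrho,l$ of the class are fixed, and the constants may depend on them.

\begin{theorem}\label{main}
Let $0<\alpha<1$. There are $\varepsilon_0,r_0\in(0,1)$ and $C$, depending only on $\alpha,n,\kappa,\varrho,l$, such that for every $u\in\BB(\varepsilon)$ with $\varepsilon\leq\varepsilon_0$,
\[
\Gamma_u\cap B_{r_0}=\{x\in B_{r_0}:x_n=\gamma(x')\},\qquad
\|\gamma\|_{C^{1,\alpha}(\{|x'|<r_0\})}\leq C\varepsilon .
\]
The set $\Omega_u\cap B_{r_0}$ is the part of $B_{r_0}$ on one side of this graph.
\end{theorem}

\begin{proof}
In this proof $C$ depends on $\alpha,n,\kappa,\varrho,l$. Let $r_1$ be as in Proposition \ref{start} and put $R=r_1/2$. By \eqref{flat} and \eqref{onGamma},
\begin{equation}\label{slab}
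|x_n|\leq C\varepsilon\qquad\text{on }\Gamma_u\cap B_{2R}.
\end{equation}
Fix $z\in\Gamma_u\cap B_R$. Then $|(\Phi-z)\cdot e_n|\leq\delta R$ in $\Omega_u\cap B_R(z)$, where $\delta=C\varepsilon$, and $\delta\leq\delta_0$ if $\varepsilon_0$ is small. We apply Proposition \ref{improve} successively to $u(z+\theta^kRx)$, $k=0,1,\dots$, with $\theta^{k\alpha}\delta$ in place of $\delta$. This gives unit vectors $\nu^k$, with $\nu^0=e_n$, such that
\[
|\nu^{k+1}-\nu^k|\leq C_0\theta^{k\alpha}\delta,\qquad
|(\Phi-z)\cdot\nu^k|\leq\theta^{k(1+\alpha)}\delta R\quad\text{in }\Omega_u\cap B_{\theta^kR}(z).
\]
The vectors $\nu^k$ converge to a unit vector $\nu(z)$, and $|\nu(z)-\nu^k|\leq C\theta^{k\alpha}\varepsilon$. Given another point $y\in\Gamma_u\cap B_R(z)$, choose $k$ with $\theta^{k+1}R\leq|y-z|<\theta^kR$. Since $\Phi(y)=y$, we conclude that
\begin{equation}\label{pointwise}
|(y-z)\cdot\nu(z)|\leq C\varepsilon|y-z|^{1+\alpha},\qquad|\nu(z)-e_n|\leq C\varepsilon .
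\end{equation}

By \eqref{slab} and Lemma \ref{side}, for small $\varepsilon$ every vertical line with $|x'|<R/4$ meets $\Gamma_u\cap B_{2R}$, and it does so only inside $B_{R/2}$. For $y,z\in\Gamma_u\cap B_{R/2}$, estimate \eqref{pointwise} gives $|y_n-z_n|\leq C\varepsilon|y-z|$, and therefore $|y-z|\leq2|y'-z'|$. So each of these lines meets $\Gamma_u\cap B_{2R}$ in a single point $(x',\gamma(x'))$, with $|\gamma|\leq C\varepsilon$. By Lemma \ref{side}, $\Omega_u$ lies on one side of the graph.

Let $p(z')=-(\nu_1(z),\dots,\nu_{n-1}(z))/\nu_n(z)$. Then \eqref{pointwise} becomes
\[
|\gamma(y')-\gamma(z')-p(z')\cdot(y'-z')|\leq C\varepsilon|y'-z'|^{1+\alpha},\qquad|p(z')|\leq C\varepsilon ,
\]
so $\gamma$ is differentiable and $\nabla\gamma=p$. Finally, let $|y'|,|z'|<r_0:=R/16$ and $t=|y'-z'|$. On the ball of radius $t$ around $z'$, the affine approximations of $\gamma$ at $y'$ and at $z'$ both differ from $\gamma$ by at most $C\varepsilon t^{1+\alpha}$. Comparing their slopes, we get $|p(y')-p(z')|\leq C\varepsilon t^\alpha$.
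\end{proof}

\section{Regularity of the solution up to the free boundary}

For completeness we record the consequence of Theorem \ref{main} for the solution. The argument is that of \cite[Theorem 4.1]{Al}.

\begin{corollary}
Under the assumptions of Theorem \ref{main}, $u$ belongs to $C^{3,\alpha}(\overline{\Omega_u}\cap B_{r_0/2})$ and to $C^{2,1}(B_{r_0/2})$.
\end{corollary}

\begin{proof}
We use the boundary Schauder estimate \cite[Corollary 8.36]{GT}: if $F\in C^{0,\alpha}$, then a $W^{1,2}$-solution of $\Delta v=\operatorname{div}F$ with zero trace on a $C^{1,\alpha}$ boundary portion is $C^{1,\alpha}$ up to that portion. The second derivatives of $u$ lie in $W^{1,2}(B_2)$ and vanish on one side of the graph, so they have zero trace on it. We apply the estimate first to $w$, with $F=0$, and then to $\partial_i\partial_ju$, with $F=(\partial_jw)e_i$. Thus $D^2u$ is $C^{1,\alpha}$ up to the free boundary. Since it vanishes there, it is Lipschitz across the free boundary.
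\end{proof}

\addcontentsline{toc}{section}{\numberline{}References}

\end{document}
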